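\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sD}{\mathcal{D}}

\title{Deterministic Truthful Mechanisms for Asymptotic Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible items among $n$ strategic agents with random additive valuations. Garg, Narayan and Shen gave a randomized mechanism that is truthful in expectation and is envy-free with high probability when $m=\Omega(n\log n)$, even if the agents' values are correlated. They asked whether truthfulness can hold ex post, and with how many items.

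We give a deterministic, dominant-strategy truthful, polynomial-time mechanism with the same guarantee in the same model. It needs no information about the distribution, and the order $n\log n$ is optimal. For independent agents with bounded densities, we show that $(1+\epsilon)n\log n/\log\log n$ goods suffice for a deterministic truthful mechanism, whereas with $1-\epsilon$ in place of $1+\epsilon$ an envy-free allocation need not exist. We also settle their other two questions: $3n$ chores suffice for a truthful mechanism, and Pareto optimality cannot be added, even under truthfulness in expectation.
\end{abstract}

\section{Introduction}

An allocation of items is \emph{envy-free} (EF) if every agent likes her own bundle at least as much as any other. When the items are indivisible, such an allocation may not exist. Asymptotic fair division asks how many items are needed to make this failure unlikely when values are random.

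Dickerson et al.~\cite{DGKPS} showed that, under suitable assumptions, maximizing welfare gives an EF allocation with high probability when $m=\Omega(n\log n)$. For i.i.d.\ values with bounded density, Manurangsi and Suksompong~\cite{MS20,MS21} located the threshold at $\Theta(n\log n/\log\log n)$, unless $m$ is close to a multiple of $n$. Bai and G\"olz~\cite{BG} extended the upper bound to independent agents with different distributions. The algorithms behind these results can be manipulated, and Manurangsi and Suksompong~\cite{MS17} asked for a truthful one.

Two papers address this question. Garg, Narayan and Shen~\cite{GNS} gave the PRD Mechanism, which works for $m=\Omega(n\log n)$ in a broad model that permits atoms and correlation between agents. It is truthful only in expectation over its own coins. Halpern, Psomas and Zhang~\cite{HPZ} then gave deterministic truthful mechanisms that are EF with high probability as $m$ grows, but these require independent agents. This leaves open whether correlated agents can be handled with ex-post truthfulness, and whether a truthful mechanism can reach the existence threshold for independent agents.

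\subsection{Our Results}

Our main result concerns a new mechanism, which we call Cut, Choose and Deal (CCD).

\medskip\noindent\textbf{Main Result (informal).}
\textit{The CCD Mechanism is deterministic, dominant-strategy truthful and polynomial-time, and it uses no information about the distribution. In the model of~\cite{GNS}, its output is envy-free with probability at least $1-1/m$ when $m=\Omega(n\log n)$.}
\medskip

Together with two extensions, it answers the questions that close~\cite{GNS}.
\begin{itemize}
\item \emph{Ex-post truthfulness} (Theorems~\ref{thm:truthful} and~\ref{thm:ef}). We remove the randomization from the main theorem of~\cite{GNS}. We also remove the need to know the model's parameters, without which PRD needs $\omega(n\log n)$ items. The order $n\log n$ is necessary in this model even for existence (Theorem~\ref{thm:lower}).
\item \emph{The sharp threshold} (Theorems~\ref{thm:lower} and~\ref{thm:pvm}). Suppose the agents are independent with bounded densities, and $m$ falls $\kappa\ge1$ short of the next multiple of $n$. Then the threshold is
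\[ m=\frac{n\,(\log\kappa+o(\log n))}{\log\log n}, \]
both for the existence of an EF allocation and for finding one with a deterministic truthful mechanism. To our knowledge, the leading constant was not known even for existence.
\item \emph{Chores} (Theorem~\ref{thm:pvm}). In the same setting, a deterministic truthful mechanism is EF with high probability for $m\ge3n$ chores. Existence is known for $m\ge2n$~\cite{MS26}.
\item \emph{Pareto optimality} (Theorem~\ref{thm:po}). For every $n\ge2$, there is an i.i.d.\ distribution on which no truthful-in-expectation mechanism is both EF and Pareto optimal with high probability.
\end{itemize}

\subsection{Additional Related Work}

In the worst case, deterministic truthfulness is incompatible with even weak forms of fairness~\cite{LMMS,ABCM}, and for two agents truthfulness and efficiency force dictatorship~\cite{Sch}. Recent truthful-in-expectation mechanisms approximate the maximin share~\cite{BFM,MTW}. For random values, \cite{HPZ} shows that a deterministic truthful mechanism for two agents cannot always obtain more than a $(2+\sqrt2)/4$ fraction of the optimal welfare. It also shows that Bayesian incentive compatibility permits envy-freeness with approximate efficiency.

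We use several known ideas. Choosing from a fixed menu is the picking mechanism of Amanatidis et al.~\cite{ABCM}, and serial picking with quotas~\cite{Pap} is the tool of~\cite{HPZ}. The plan of securing an expected envy margin and then applying concentration follows~\cite{DGKPS,GNS}. We extract random bits by von Neumann's method~\cite{vN}. Splitting agents into groups that make decisions for one another is familiar from impartial selection~\cite{AFPT}. Our non-existence proof is a counting argument in the style of~\cite{MS20}.

\section{Preliminaries}

There is a set $N=[n]$ of $n\ge2$ agents and a set $M=[m]$ of items. Agent $i$ has value $v_{ij}\ge0$ for item $j$, and $v_i(S)=\sum_{j\in S}v_{ij}$. An allocation $(A_1,\dots,A_n)$ is a partition of $M$, so every item is assigned. It is EF if $v_i(A_i)\ge v_i(A_k)$ for all $i,k$. It is \emph{Pareto optimal} (PO) if no other allocation makes some agent better off and none worse off. Items are goods unless stated otherwise. For \emph{chores}, $v_{ij}$ is a cost and all preferences are reversed.

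Logarithms are natural unless a base is shown. Throughout, we write
\[ q=\lceil m/n\rceil\qquad\text{and}\qquad \kappa=qn-m\in\{0,\dots,n-1\}. \]

\subsection{Asymptotic Fair Division}

The vectors $(v_{1j},\dots,v_{nj})$, for $j\in M$, are drawn independently from a distribution $\sD$ on $[0,1]^n$. Let $\mu_i=\E[v_{ij}]$ and $u_{ij}=v_{ij}/\mu_i$. An event holds \emph{with high probability} (whp) if its probability tends to $1$. We call an event \emph{negligible} if its probability is $n^{-\omega(1)}$.

\subsubsection{Truthfulness.}
A deterministic mechanism is \emph{truthful} if
\[ v_i\big(A_i(v_i,\hat v_{-i})\big)\ge v_i\big(A_i(\hat v_i,\hat v_{-i})\big) \]
for every agent $i$, valuation $v_i$ and report profile $\hat v$. A randomized mechanism is \emph{truthful in expectation} if this holds in expectation over its coins. Neither definition refers to $\sD$.

\subsubsection{Concentration.}
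We use the Chernoff bound in the following form, which follows from Bernstein's inequality.

\begin{lemma}\label{lem:chernoff}
Let $S$ be a sum of independent $[0,z]$-valued random variables, and let $B\ge\E S$. For $0<t\le B$, we have $\Pr[|S-\E S|\ge t]\le2\exp(-t^2/(3zB))$.
\end{lemma}

\section{Well-Behaved Distributions}

We work with two classes of distributions. The first is that of~\cite{GNS}. For $\mu,\delta\in(0,1]$, call $\sD$ \emph{$(\mu,\delta)$-well-behaved} if
\[ \mu_i\ge\mu\quad\text{and}\quad\E|u_{ij}-u_{kj}|\ge\delta\qquad\text{for all }i\ne k. \]
In this case $u_{ij}$ lies in $[0,1/\mu]$, has mean $1$, and has variance at most $1/\mu$.

The second class is that of~\cite{BG}, and it contains the model of~\cite{MS21}. Call $\sD$ \emph{$(\alpha,\beta)$-bounded} if the agents are independent and each $v_{ij}$ is supported on an interval $[a_i,b_i]\subseteq[0,1]$, with density between the constants $\alpha>0$ and $\beta$ there. For chores we also require $a_i=0$. As observed in~\cite{GNS}, such a distribution is well-behaved. Indeed, $\mu_i\ge1/(2\beta)$, and since $u_{ij}$ has density at most $\beta$, we may take $\delta=1/(8\beta)$.

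For bounded distributions, define the \emph{deficit} $y_{ij}=1-v_{ij}/b_i$ for goods and $y_{ij}=v_{ij}$ for chores. For goods, $v_i(S)/b_i=|S|-y_i(S)$. In both cases $y_{ij}\ge0$ has density at most $\beta$ everywhere and at least $\alpha/\beta$ on $[0,1/\beta]$. The volume of a simplex then gives, for a fixed set $S$ of $c$ items and $x>0$,
\begin{equation}\label{eq:simplex}
\Pr[y_i(S)<x]\le\frac{(\beta x)^c}{c!}\qquad\text{and}\qquad\Pr[y_i(S)<1]\ge\frac{(\alpha/\beta^2)^c}{c!}.
\end{equation}

The next theorem gives the targets for our mechanisms.

\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$ and let $n\to\infty$. In each of the following cases, whp no EF allocation of the goods exists.
\begin{enumerate}[label=(\alph*)]
\item All values are independent and uniform on $\{0,1\}$, $\kappa\ge n/2$, and $m\le(1-\epsilon)n\log_2n$. This distribution is $(\frac12,1)$-well-behaved.
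\item $\sD$ is $(\alpha,\beta)$-bounded, $\kappa\ge1$, and $q\le(\log\kappa-\epsilon\log n)/\log\log n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), put $b_i=1$. Let $p$ be a lower bound, valid for all $i$, on the probability that $i$ values a fixed set of $q$ items above $(q-1)b_i$.

In any allocation, the number $x$ of agents with at least $q$ items satisfies $1\le x\le m/q$. The other $n-x\ge\kappa/q$ agents each have utility at most $(q-1)b_i$. Select $q$ items from each of the $x$ large bundles. If the allocation is EF, none of the other agents values any selected set above $(q-1)b_i$.

There are at most $(nm^q)^x$ choices for the $x$ agents and their disjoint sets. For each choice, the $x(n-x)$ conditions are independent. So an EF allocation exists with probability at most
\[ \sum_{x\ge1}\big(nm^qe^{-p\kappa/q}\big)^x. \]
In both cases $nm^q=e^{O(\log^2n)}$, so it suffices to show that $p\kappa\ge n^{\epsilon-o(1)}$. In case (a), take $p=2^{-q}\ge n^{\epsilon-1}/2$. In case (b), $q!\le(\log n)^q\le\kappa n^{-\epsilon}$ and $(\alpha/\beta^2)^q=n^{-o(1)}$, so the claim follows from~\eqref{eq:simplex}.
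\end{proof}

\section{Technical Overview of the CCD Mechanism}

Each agent is put in charge of about $m/n$ items. Some of these are cut into pairs of \emph{lots}, and she chooses one lot from each pair. The lots she rejects are dealt to the other agents.

\subsection{Truthfulness: Dealing the Rejected Lots}

An agent never receives a lot that she rejected, and she has no influence on the lots dealt to her. She therefore has no reason to lie.

The difficulty is that under correlation, the worth of a rejected lot to agent $i$ depends on who rejected it. These differences would cancel if everyone received lots from everyone else, but that takes $\Omega(n^2)$ items. With $O(n\log n)$ items, each agent receives lots from only $O(\log n)$ others, and we need those others to be a representative sample.

We obtain such a sample by dealing each agent's rejected lots around the table from a random starting seat. This takes only $O(\log n)$ random bits per agent, and we extract them from her own report. She can manipulate these bits, but they do not affect her bundle.

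\subsection{Envy-freeness: Envy Margin via Cut Positions}

Offered two lots, agent $i$ does at least as well choosing for herself as letting agent $k$ choose for her. We need her to do strictly better. Lots of equal size do not ensure this. For example, if $v_{kj}=(1+v_{ij})/2$, the two agents always choose alike. We therefore use lots of all sizes.

Let $L$ be even, and consider a \emph{row} of items $1,\dots,L$. Cutting the row after position $d$ gives a left lot and a right lot. Agent $a$'s preference for the left lot is
\[ Z_a(d)=\sum_{j\le d}u_{aj}-\sum_{j>d}u_{aj}. \]
Near the middle of the row, $Z_i$ and $Z_k$ both grow at rate about $2$, and they differ by order $\delta\sqrt L$. So there are of order $\delta\sqrt L$ cuts at which the agents disagree, and each disagreement costs $i$ of order $\delta\sqrt L$. Offering every cut once should thus give a margin of order $\delta^2L$.

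\subsection{Typicality}

For the rest of this section and the next, $\sD$ is $(\mu,\delta)$-well-behaved. In the analysis we assume that
\begin{equation}\label{eq:L}
L\ge C_0\,\mu^{-3}\delta^{-5},
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Put $\lambda=\delta\sqrt L/2$ and $\Delta=5\sqrt{L/\mu}$. Then $\lambda\ge8$ and $\Delta<L/2$.

\begin{definition}
A row is \emph{typical} for an ordered pair $(i,k)$ of distinct agents if
\begin{enumerate}[leftmargin=12mm]
\item[T1.] $Z_i(L/2)-Z_k(L/2)\ge\lambda$,
\item[T2.] $|Z_k(L/2)|\le8\sqrt{L/\mu}$, and
\item[T3.] $|Z_a(L/2+e)-Z_a(L/2)-2e|\le\lambda/8$ for $a\in\{i,k\}$ and all integers $e$ with $|e|\le\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
A row is typical for $(i,k)$ with probability at least $1/32$.
\end{lemma}

\begin{proof}
The variables $u_{ij}-u_{kj}$ are i.i.d.\ over $j$, have mean $0$, are at most $1/\mu$ in absolute value, and have variance $\sigma^2\ge\delta^2$. Let $W=Z_i(L/2)-Z_k(L/2)$. Exchanging the two halves of the row shows that $W$ is symmetric. Moreover,
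\[ \E W^2=L\sigma^2\qquad\text{and}\qquad\E W^4\le3L^2\sigma^4+L\sigma^2/\mu^2\le4L^2\sigma^4. \]
The Paley--Zygmund inequality gives $\Pr[W^2\ge L\sigma^2/4]\ge9/64$. Hence T1 holds with probability at least $9/128$.

The variable $Z_k(L/2)$ has mean $0$ and variance at most $L/\mu$. By Chebyshev's inequality, T2 fails with probability at most $1/64$.

For each $a$ and each sign of $e$, the quantities in T3 are the absolute values of the partial sums of at most $\Delta$ independent centered terms $2(u_{aj}-1)$. By Kolmogorov's maximal inequality, T3 fails with probability at most
\[ 4\cdot\frac{4\Delta/\mu}{(\lambda/8)^2}=\frac{20480}{\mu^{3/2}\delta^2\sqrt L}\le\frac1{64}. \]
All three conditions hold with probability at least $9/128-2/64>1/32$.
\end{proof}

\section{The CCD Mechanism}

Let $r=\lfloor m/n\rfloor$ and $\ell=\lceil\log_2n\rceil$, and let $L$ be the largest even integer with $L^5\ell\le r$. If $L=0$, the mechanism returns a fixed allocation. Otherwise, let $T=\lfloor r/(2L^2)\rfloor$, and write $T=w(n-1)+w'$ with $0\le w'<n-1$.

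A \emph{tray} consists of $L$ rows of $L$ items, where row $d$ is cut after position $d$. Before reading any report, the mechanism assigns each agent $r$ items. These form $T$ trays and $r-TL^2\ge r/2$ \emph{seed items}. The other $m-nr<n$ items are \emph{spare}.

\begin{algorithm}[H]
\caption{\textsc{The CCD Mechanism}}
\begin{algorithmic}[1]
\State Give each agent her seed items, and give the spare items to distinct fixed agents.
\For{each agent $a$}
\State In each row of each of her trays, give $a$ the lot she reports as better (left on ties).
\Statex \hspace{\algorithmicindent}The rejected lots of a tray together form its \emph{remainder}.
\State Seat the other agents in increasing order at positions $0,\dots,n-2$ of a circle.
\State Deal the first $w(n-1)$ remainders in a fixed way, $w$ to each seat.
\State Deal the last $w'$ remainders to consecutive seats, starting at $o_a=\textsc{Offset}(a)$.
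\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{Offset}$(a)$}
\begin{algorithmic}[1]
\State Form as many disjoint pairs of $a$'s seed items as possible, in a fixed way.
\State For each pair on which $a$ reports two different values, record $1$ if the first is larger and $0$ otherwise.
\State If fewer than $2\ell$ bits were recorded, \textbf{return} $0$.
\State Read the first $2\ell$ bits as an integer $Y$ and \textbf{return} $Y\bmod(n-1)$.
\end{algorithmic}
\end{algorithm}

\begin{remark}
The parameters depend only on $n$ and $m$. Once they are set, the mechanism makes $O(m)$ additions and comparisons of reported values.
\end{remark}

\begin{theorem}\label{thm:truthful}
The CCD Mechanism is truthful.
\end{theorem}

\begin{proof}
Agent $a$'s seed items and spare item are fixed. The remainders she receives from another agent depend only on that agent's report. The rest of her bundle consists of one lot from each of a fixed collection of pairs, and a truthful report gives her a best lot in every pair.
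\end{proof}

We next show that the offsets are almost uniform.

\begin{lemma}\label{lem:offset}
Assume~\eqref{eq:L}. For all agents $a$ but at most one, the distribution of $o_a$ is within total variation distance $2/n$ of uniform.
\end{lemma}

\begin{proof}
By the triangle inequality, at most one agent has $\E|u_{aj}-1|<\delta/2$. Let $a$ be any other agent. For $j\ne j'$, Jensen's inequality gives $\E|u_{aj}-u_{aj'}|\ge\delta/2$, so $\Pr[v_{aj}\ne v_{aj'}]\ge\mu\delta/2$.

There are at least $r/5$ pairs, so the expected number of bits is at least $\mu\delta r/10\ge48\ell$. By Lemma~\ref{lem:chernoff}, fewer than $2\ell$ bits are recorded with probability at most $2e^{-4\ell}\le1/n$.

Conditioned on which pairs yield bits, the bits are independent and unbiased, by symmetry within each pair. If there are enough of them, $Y$ is uniform on $4^\ell\ge n^2$ consecutive integers. Its residue is then within distance $1/n$ of uniform.
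\end{proof}

Now fix an agent $i$, and measure all bundles by $u_i$. Let $c_a$ be the expected $u_i$-value of the lots that agent $a$ chooses from a tray. All trays have the same distribution, so $c_a$ does not depend on the tray. The remainder of one of $a$'s trays has expected value $L^2-c_a\in[0,L^2]$.

\begin{lemma}\label{lem:margin}
Assume~\eqref{eq:L}. For every $k\ne i$, we have $c_i-c_k\ge\delta^2L/6000$.
\end{lemma}

\begin{proof}
The rows are identically distributed, so we may evaluate all $L$ cuts on a single row. Let $\rho(d)$ be the $u_i$-value of $i$'s choice at cut $d$ minus the $u_i$-value of $k$'s choice. Then $c_i-c_k=\E\sum_d\rho(d)$. We always have $\rho(d)\ge0$, and $\rho(d)=Z_i(d)$ whenever $Z_i(d)>0>Z_k(d)$.

Suppose the row is typical for $(i,k)$. At least $\lfloor\lambda/8\rfloor\ge\lambda/16$ integers $e$ satisfy
\[ -\lambda/2\le Z_k(L/2)+2e\le-\lambda/4. \]
By T2, each of them has $|e|\le4\sqrt{L/\mu}+\lambda/4\le\Delta$. Conditions T1 and T3 then give
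\[ Z_k(L/2+e)\le-\lambda/8<0\qquad\text{and}\qquad Z_i(L/2+e)\ge\lambda-\lambda/2-\lambda/8=3\lambda/8. \]
Thus $\sum_d\rho(d)\ge3\lambda^2/128=3\delta^2L/512$ on a typical row. Lemma~\ref{lem:typical} completes the proof.
\end{proof}

\begin{theorem}\label{thm:ef}
There is a constant $C=C(\mu,\delta)$, polynomial in $1/\mu$ and $1/\delta$, with the following property. If $\sD$ is $(\mu,\delta)$-well-behaved and $m\ge Cn\log n$, then the output of the CCD Mechanism is EF with probability at least $1-1/m$.
\end{theorem}

\begin{proof}
Choose $C$ so that $m\ge Cn\log n$ implies~\eqref{eq:L}. Fix $i$ as above. For any agent $x$, write $u_i(A_x)$ as a sum of the following terms:
\begin{itemize}[itemsep=0pt]
\item one for each seed or spare item of $x$;
\item one for the lots that $x$ chooses from each of her trays;
\item one for each remainder dealt to $x$ in line 5;
\item for each $a\ne x$, one for the remainder that $a$ deals to $x$ in line 6, or $0$ if there is none.
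\end{itemize}
A term of the last kind depends only on $a$'s seed items and her last $w'$ trays. So the terms depend on disjoint sets of items, and they are independent. Each lies in $[0,L^2/\mu]$.

The offset $o_a$ is independent of $a$'s trays. By Lemma~\ref{lem:offset}, the probability that $a$ deals to $x$ in line 6 is within $2/n$ of $w'/(n-1)$, except for at most one $a$. Therefore, up to an error of at most $1+2L^2+L^2\le4L^2$, the mean of $u_i(A_x)$ is
\[ r-TL^2+Tc_x+\frac{T}{n-1}\sum_{a\ne x}(L^2-c_a)\;=\;r+Tc_x-\frac{T}{n-1}\sum_{a\ne x}c_a. \]
In particular, $\E[u_i(A_x)]\le2r$. For $k\ne i$, we use Lemma~\ref{lem:margin} together with $T\ge r/(4L^2)$ and $r\ge L^5$ to get
\[ \E[u_i(A_i)]-\E[u_i(A_k)]\ge\frac{Tn}{n-1}(c_i-c_k)-8L^2\ge\frac{\delta^2r}{48000L}. \]

If $i$ envies $k$, then $u_i(A_i)$ or $u_i(A_k)$ deviates from its mean by at least $t=\delta^2r/(96000L)$. Apply Lemma~\ref{lem:chernoff} with $z=L^2/\mu$ and $B=2r$, and take a union bound over all pairs. For an absolute constant $c>0$, the probability of envy is at most
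\[ 4n^2\exp(-c\mu\delta^4r/L^4)\le4n^2\exp(-c\mu\delta^4L\ell). \]
The maximality of $L$ gives $m\le n(L+2)^5\ell$, so $\log(4n^2m)=O(\ell\log L)$. Also,~\eqref{eq:L} gives $\mu\delta^4L\ge C_0^{4/5}L^{1/5}$. The probability is therefore at most $1/m$ when $C_0$ is large enough.
\end{proof}

\begin{remark}
Theorems~\ref{thm:truthful} and~\ref{thm:ef} also hold for chores, with each agent taking the cheaper lot. The proof of Lemma~\ref{lem:margin} then bounds $c_k-c_i$, and the rest changes only in sign.
\end{remark}

\section{Extensions to Independent Agents, Chores, and Pareto Optimality}

\subsection{The Sharp Threshold and Chores}

Theorem~\ref{thm:lower}(a) uses atoms. For bounded distributions fewer items suffice, and a truthful mechanism can match Theorem~\ref{thm:lower}(b).

\begin{theorem}\label{thm:pvm}
There is a deterministic, truthful, polynomial-time mechanism that uses no information about $\sD$ and has the following property. Fix $\alpha,\beta,\epsilon>0$, and let $\sD$ be $(\alpha,\beta)$-bounded. As $n\to\infty$, the output is EF whp in each of these cases:
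\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item goods, with $\kappa\ge1$ and $q\ge(\log\kappa+\epsilon\log n)/\log\log n$;
\item goods, with $\kappa=0$ and $m\ge3n$;
\item chores, with $m\ge3n$.
\end{enumerate}
In particular, $m\ge(1+\epsilon)n\log n/\log\log n$ goods always suffice.
\end{theorem}

We give every agent only items that are nearly ideal for her. Serial picking achieves this until few items are left, and we place the last items by deferred acceptance. To reach the sharp constant, we let agents with fewer items veto the bundles they might envy.

\subsubsection{Deferred Acceptance with Explicit Priorities}

Consider a \emph{market} of $g$ agents and $g$ items, in which each item has a fixed strict priority order over the agents. In \emph{deferred acceptance}~\cite{GS}, an unmatched agent proposes to her best item that has not yet rejected her, and the item keeps its highest-priority proposer so far. The outcome does not depend on the order of proposals~\cite{MW}. No agent can obtain an item she prefers by misreporting her ranking~\cite{DF,Roth}.

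When both sides have random rankings, every agent is matched near the top of her list~\cite{Pit}. We need this for explicit priorities, which we build from polynomials as in~\cite{NW}.

Let $\Lambda=\lceil\log^2n\rceil$, let $p\in[8\Lambda,16\Lambda]$ be prime, and let $R=16p^2\Lambda=O(\log^6n)$. For $p^2\le g\le n$, choose $d\ge2$ with $p^d\le g<p^{d+1}$. Identify $p^d$ of the items with $\F_p^{d-1}\times\F_p$. Give the agents distinct polynomials of the form
\[ \gamma_0+\gamma_1x_1+\dots+\gamma_{d-1}x_{d-1}+\gamma_dx_1^2, \]
and let $F_a$ be the graph of agent $a$'s polynomial. Then $|F_a|=p^{d-1}$, and the Schwartz--Zippel lemma gives $|F_a\cap F_{a'}|\le2p^{d-2}$ for $a\ne a'$. Item $j$ ranks the agents $a$ with $j\in F_a$ above all others, and otherwise ranks agents by index.

\begin{lemma}\label{lem:da}
Suppose the agents' rankings are independent and uniformly random. Except with negligible probability, every agent receives one of her top $R$ items.
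\end{lemma}

\begin{proof}
Following Wilson~\cite{Wil}, let each proposal be an independent uniform \emph{draw} from all $g$ items. A repeated proposal is rejected, so this does not change the distribution of the outcome. An agent's rank is at most her number of draws. The process ends once every item has been drawn, which happens within $g\Lambda$ draws except with probability $ge^{-\Lambda}$.

Fix an agent $a$. Call a draw a \emph{threat} if some $a'\ne a$ draws an item of $F_a\cap F_{a'}$. Given the past, a draw is a threat with probability at most $2p^{d-2}/g$, and it hits an item currently held by $a$ with probability at most $1/g$. Compare these counts with binomial variables and apply Lemma~\ref{lem:chernoff}. Except with negligible probability, the first $g\Lambda$ draws contain at most $4\Lambda p^{d-2}\le|F_a|/2$ threats and displace $a$ at most $2\Lambda$ times. In that case $a$ is accepted at most $2\Lambda+1$ times.

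An item of $F_a$ that no threat has hit accepts $a$ when she draws it. So while there have been at most $|F_a|/2$ threats, each of her draws is accepted with conditional probability at least $p^{d-1}/(2g)\ge1/(2p^2)$. By Lemma~\ref{lem:chernoff}, it is negligible that she makes $R$ such draws and is accepted at most $4\Lambda$ times. Hence, outside a negligible event, she makes fewer than $R$ draws. A union bound over $a$ finishes the proof.
\end{proof}

\subsubsection{The Mechanism}

If $q>\log^2n$, or if $n$ is below a suitable absolute constant, run the CCD Mechanism. The conclusion of Theorem~\ref{thm:pvm} then follows from Theorems~\ref{thm:truthful} and~\ref{thm:ef}. Otherwise, if $m<3n$, return a fixed allocation. We assume from now on that neither case applies.

Designate $\kappa$ agents as \emph{short}, with quota $q_a=q-1$, and the others as \emph{full}, with quota $q_a=q$. Put $s=\lfloor\sqrt q\rfloor$ and $c=q-s$. We are in the \emph{veto regime} if the items are goods, $\kappa\ge1$, and $q\le3\log n/\log\log n$. Let
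\[ h=\begin{cases}\min\{\lceil n^{4/q}\log^{21}n\rceil,\lfloor n/2\rfloor\}&\text{in the veto regime,}\\ \lfloor n/2\rfloor&\text{otherwise.}\end{cases} \]

Partition the agents into at least two groups $G_t$, indexed cyclically, with sizes between $h$ and $2h$. Partition the items into fixed \emph{pools} $M_t$ with
\[ |M_t|=\sum_{a\in G_t}(q_a-s)+s|G_{t+1}|\le2hq. \]
In the veto regime, the \emph{vetoers} of $G_t$ are the short agents outside $G_t\cup G_{t+1}$. Otherwise there are no vetoers. Agent $i$ \emph{vetoes} a set $S$ of $c$ items if, according to her report,
\[ v_i(S)>(c-2)\max_{j\in M}v_{ij}. \]

For each $t$, the mechanism takes the following steps. Ties are broken by fixed orders on items and on sets.
\begin{enumerate}
\item In turn, each full agent of $G_t$ takes her best set of $c$ remaining items of $M_t$ among the sets that no vetoer of $G_t$ vetoes. If every set is vetoed, she ignores the vetoes.
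\item In turn, each short agent of $G_t$ takes her best $c-1$ remaining items of $M_t$.
\item The $s|G_{t+1}|$ items left in $M_t$ are split by index into $s$ markets of equal size. Each market is matched to $G_{t+1}$ by deferred acceptance, with the priorities above.
\end{enumerate}
We call the set that an agent takes in step 1 or 2 her \emph{core}. Each agent receives exactly her quota of items.

The mechanism is truthful. For $a\in G_t$, the menu of possible cores depends only on earlier agents of $G_t$ and on the vetoers of $G_t$. The items in her markets depend only on $G_{t-1}$ and its vetoers. Agent $a$ belongs to none of these sets. A truthful report is therefore optimal for her core and for each market separately, and her utility is additive.

The mechanism also runs in polynomial time. Without vetoers, a core is found by sorting. In the veto regime, an agent has at most $(2hq)^q\le n^4(4q\log^{21}n)^q=n^{O(1)}$ candidate cores.

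\subsubsection{Bounds on Deficits}

From here on, assume that one of (i)--(iii) holds and that $n$ is large. Put $\eta=\log^7n/h$ and $\theta=\log^9n/h$, so that $q\eta\le\theta<1$. Lemma~\ref{lem:chernoff} gives the following fact, because an item has deficit at most $\eta$ with probability at least $\alpha\eta/\beta$.
\begin{itemize}
\item[$(*)$] Take any set of at least $h$ items that is chosen independently of $v_a$. Except with negligible probability, it contains at least $\max\{q,R\}$ items $j$ with $y_{aj}\le\eta$.
\end{itemize}

In the veto regime, condition (i) gives $q=\Theta(\log n/\log\log n)$. Hence $h=\lceil n^{4/q}\log^{21}n\rceil=n^{o(1)}$ and $s\to\infty$. Stirling's formula also gives
\begin{equation}\label{eq:pi}
\frac{(3\beta)^c}{c!}=e^{-(1-o(1))q\log\log n}\le\frac{n^{-\epsilon+o(1)}}{\kappa}.
\end{equation}

\begin{lemma}\label{lem:veto}
In the veto regime, whp every full agent $a$ takes a core $S$ that none of her group's vetoers vetoes and that satisfies $y_a(S)\le c\eta$.
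\end{lemma}

\begin{proof}
Call agent $i$ \emph{calibrated} if $\max_jv_{ij}\ge(1-1/q)b_i$. This fails with negligible probability. A calibrated agent vetoes $S$ only if $y_i(S)<3$, since $(c-2)(1-1/q)\ge c-3$. By~\eqref{eq:simplex} and~\eqref{eq:pi}, an agent vetoes any fixed set with probability at most $\pi$, for some $\pi\le n^{-\epsilon+o(1)}/\kappa$.

Fix a group $G_t$ and let $Q=\lceil3/\epsilon\rceil$. For a set $J$ of its vetoers, let $\mathrm{Run}(J)$ be the execution of step 1 in which only the members of $J$ may veto. It depends only on the values of $G_t\cup J$. Call it \emph{good} if each full agent takes a core that has deficit at most $c\eta$ for her and that no member of $J$ vetoes.

\emph{Runs with few vetoers are good.} Fix $J$ with $|J|<Q$. Call item $j$ \emph{contested} if $y_{ij}<3/c$ for some $i\in J$. The expected number of contested items in $M_t$ is at most $2hq\cdot3\beta Q/c\le12\beta Qh$. Except with negligible probability, there are at most $24\beta Qh\le(s-1)h$ of them and all members of $J$ are calibrated.

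At least $sh$ items of $M_t$ remain at every turn. So each full agent faces at least $h$ uncontested items, and this set is independent of her values. By $(*)$, at least $c$ of them have deficit at most $\eta$ for her. No calibrated member of $J$ vetoes a set of $c$ uncontested items, so her choice is as required. There are at most $n^Q$ sets $J$. Thus, except with negligible probability, $\mathrm{Run}(J)$ is good for all $J$ with $|J|<Q$.

\emph{Few vetoers matter.} Start with $J=\emptyset$. While some vetoer outside $J$ vetoes a core of $\mathrm{Run}(J)$, add one such vetoer to $J$. If $J$ reaches size $Q$, there are distinct vetoers $i_1,\dots,i_Q$ such that each $i_x$ vetoes a core of $\mathrm{Run}(\{i_1,\dots,i_{x-1}\})$.

Fix such a sequence. Conditioned on the values of $G_t$ and of $i_1,\dots,i_{x-1}$, the $x$-th event has probability at most $2h\pi$. Hence $J$ reaches size $Q$ with probability at most
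\[ (2\kappa h\pi)^Q\le n^{-3+o(1)}. \]

Otherwise the process stops at a good run whose cores no vetoer vetoes. Each of these cores is optimal in a menu that contains the actual menu, and it lies in the actual menu. By induction on the turns, this run is the actual execution. A union bound over the groups completes the proof.
\end{proof}

\begin{lemma}\label{lem:deficit}
Whp, $y_a(A_a)\le\theta$ for every agent $a$.
\end{lemma}

\begin{proof}
An agent who is not subject to vetoes picks from at least $h$ items that are determined independently of her values. By $(*)$, her core has deficit at most $(q_a-s)\eta$. Lemma~\ref{lem:veto} gives the same bound for the other agents.

The items of each market are determined independently of the values of its participants. So Lemma~\ref{lem:da} and $(*)$ show that each of an agent's $s$ matched items has deficit at most $\eta$. Her total deficit is at most $q\eta\le\theta$.
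\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pvm}]
It remains to rule out envy when the conclusions of Lemmas~\ref{lem:veto} and~\ref{lem:deficit} hold. Consider distinct agents $i$ and $k$, with $k\in G_t$.

\emph{Chores, or goods with equal quotas.} If $i$ envies $k$, then $y_i(A_k)<y_i(A_i)\le\theta$. We also have $y_k(A_k)\le\theta$. So the fixed set $M_t\cup M_{t-1}$ contains $r=\lfloor m/n\rfloor$ items whose deficits are at most $\theta$ for both agents. This has probability at most
\[ (4hq\beta^2\theta^2)^r\le(\log^{21}n/h)^r. \]
If $h=\lfloor n/2\rfloor$, this is at most $n^{-3+o(1)}$ because $r\ge3$. In the veto regime it is at most $n^{-4(q-1)/q}\le n^{-3}$. A union bound over all pairs covers this case.

\emph{Goods, with $i$ full and $k$ short.} Here $v_i(A_i)/b_i\ge q-\theta>q-1\ge v_i(A_k)/b_i$.

\emph{Goods, with $i$ short and $k$ full.} We have $v_i(A_i)/b_i\ge q-1-\theta>q-2$. It therefore suffices to show that $k$'s core $S$ satisfies $y_i(S)\ge2$.

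If $i$ is a vetoer of $G_t$, this holds because she does not veto $S$. Otherwise $S$ is independent of $v_i$, since full agents pick first. By~\eqref{eq:simplex}, we then have $y_i(S)<2$ with probability at most $(2\beta)^c/c!$. In the veto regime there are at most $4\kappa h$ such pairs, and~\eqref{eq:pi} bounds the total probability by $n^{-\epsilon+o(1)}$. Outside the veto regime, $q>3\log n/\log\log n$, so $(2\beta)^c/c!\le n^{-3+o(1)}$, and there are at most $n^2$ pairs.
\end{proof}

\subsection{Pareto Optimality}

Suppose all values are i.i.d.\ and non-constant, and $n$ is fixed. Giving each item to a random agent who values it most is PO, and it is EF whp by the law of large numbers. No truthful mechanism can match this in general.

\begin{theorem}\label{thm:po}
For every $n\ge2$, there is a distribution on four values with the following property. Let all values be i.i.d.\ from it, and take any sequence of truthful-in-expectation mechanisms, one for each $m$. Then
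\[ \limsup_{m\to\infty}\;\Pr[\text{the output is EF and PO}]<1. \]
The mechanisms may depend on the distribution.
\end{theorem}

The proof perturbs the distribution so that the values of any $n-1$ agents keep their joint law. Each agent can then disguise the perturbation on her own. The utilities that the agents can secure in this way add up to more than the maximum welfare.

\begin{proof}
Let $K=2^n$ and $V=\{1,2,K,K+1\}$. Dividing by $K+1$ would place these values in $[0,1]$. Each value equals $1$ with probability $1-\zeta$, where $\zeta=1/(4n^2(K+1))$, and the other three values are equally likely. Let $P$ be the resulting product distribution on $V^n$. Suppose that the probability in the theorem tends to $1$ along some subsequence.

\emph{Step 1: the output maximizes welfare whp.} Call an item \emph{plain} if every agent values it at $1$. Whp, at most $2n\zeta m$ items are not plain, and together they are worth at most $m/(2n)$ to any agent. An EF allocation gives each agent utility at least $m/n$. So for large $m$, each agent holds at least $K+1$ plain items. If $i$ holds an item $j$ with $v_{ij}<v_{kj}$, then trading $j$ for $v_{ij}$ of $k$'s plain items is a Pareto improvement. Thus, whp, every item goes to an agent who values it most.

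For $z\in V^n$, let $g_i(z)$ be the probability that $i$ receives item $j$ given that its value vector is $z$, averaged over $j$. Pass to a further subsequence along which these numbers converge. Since $P(z)>0$, their limits $\bar g_i(z)$ satisfy
\[ \sum_i\bar g_i(z)=1,\qquad\bar g_i(z)=0\ \text{ unless }z_i=\max_kz_k. \]

\emph{Step 2: a perturbed distribution.} For $z\in\{1,K+1\}^n$, let $|z|$ be the number of coordinates equal to $K+1$, and put $\sigma(z)=(-1)^{|z|+1}$. Put $\sigma=0$ elsewhere. With $\tau=\min_zP(z)$, the function $P'=P+\tau\sigma$ is a probability distribution.

Let $W=\E_P[\max_kz_k]$. We have $\sum_z\sigma(z)=0$ and $\sigma(\mathbf1)=-1$, and the maximum equals $K+1$ at every other point where $\sigma\ne0$. Hence the maximum expected welfare per item under $P'$ is
\begin{equation}\label{eq:welfare}
\E_{P'}[\max_kz_k]=W+\tau K.
\end{equation}

\emph{Step 3: each agent can imitate $P$.} Fix $i$. An \emph{$i$-line} is a set of four points of $V^n$ that differ only in coordinate $i$. On each $i$-line, either $\sigma$ vanishes, or it takes opposite signs at the two ends and vanishes in between. In the second case, call the line \emph{rising} if $\sigma=1$ at the top and \emph{falling} otherwise.

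We transform $P$ into $P'$ as follows. On a rising line, move mass $\tau$ one step up from each of the three lower points. On a falling line, move mass $\tau$ one step down from each of the three upper points. Let $D_i(z)$ be the signed change in coordinate $i$ of the mass moved out of $z$, with $D_i(z)=0$ if none is moved.

This defines a coupling of a reported vector $z\sim P$ and a true vector $z'\sim P'$ that differ only in coordinate $i$. Apply it independently to every item. Given the report $z$ for an item, its expected true value to $i$ is $z_i+\tau D_i(z)/P(z)$. Truthfulness holds at every profile and against every misreport, so we may average it over the coupling. When values are drawn from $P'$ and reported truthfully, this gives
\[ \frac1m\E[v_i(A_i)]\ge\sum_z\big(P(z)z_i+\tau D_i(z)\big)g_i(z). \]
Summing over $i$, taking limits, and comparing with~\eqref{eq:welfare}, we obtain
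\begin{equation}\label{eq:contra}
\sum_i\sum_zD_i(z)\bar g_i(z)\le K.
\end{equation}

\emph{Step 4: evaluating the sum.} The $i$-line through $\mathbf1$ is rising. Its three lower points have $D_i=1,\,K-2,\,1$ and $\bar g_i=\bar g_i(\mathbf1),\,1,\,1$, respectively. Over all $i$, these lines contribute $1+n(K-1)$.

On any other $i$-line where $\sigma$ does not vanish, another agent has value $K+1$. So $\bar g_i$ can be nonzero only at the top point, where $D_i$ is $0$ on a rising line and $-1$ on a falling line. The top point of a falling line has $|z|$ even and positive. There are $K/2-1$ such points, and each contributes at least $-\sum_i\bar g_i(z)=-1$.

The left side of~\eqref{eq:contra} is therefore at least $2+n(K-1)-K/2\ge3K/2$, a contradiction.
\end{proof}

\section{Conclusion and Discussion}

In both standard models of asymptotic fair division, a deterministic truthful mechanism needs essentially no more goods than the existence of an EF allocation requires. This holds up to a constant factor over the class of well-behaved distributions, and to first order for bounded ones. The price of truthfulness is Pareto optimality.

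Several quantitative questions remain. Our constant $C(\mu,\delta)$ is a much larger polynomial than that of the PRD Mechanism, which is about $\mu^{-1}\delta^{-4}$ up to logarithmic factors. We have not tried to optimize it, and the best dependence for deterministic mechanisms is open. For chores, and for goods with $n\mid m$, existence is known from $m=2n$~\cite{MS20,MS26}, while Theorem~\ref{thm:pvm} starts at $3n$. Can a truthful mechanism close this gap? Finally, the distribution in Theorem~\ref{thm:po} has atoms and depends on $n$. It would be interesting to know how closely a truthful mechanism can approach efficiency for a fixed density as $n$ grows.

\end{document}
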